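\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Extending homeomorphisms by back-and-forth]
{A short proof of the homeomorphism extension theorem for Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary back-and-forth argument that a homeomorphism between proper closed subsets of the Cantor cube $D^\tau$ extends to an autohomeomorphism of $D^\tau$ whenever it preserves all $\lambda$-interiors. Shchepin and Valov obtained this under an additional discreteness assumption and asked whether that assumption can be dropped. The present proof does not need it.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=\{0,1\}$. For the Cantor set, the problem of extending homeomorphisms is settled by a theorem of Ryll-Nardzewski: \textit{a homeomorphism between proper closed subsets of $D^{\aleph_0}$ extends to an autohomeomorphism of $D^{\aleph_0}$ if it carries the interior of the first set onto the interior of the second.} Knaster and Reichbach \cite{kr} published a proof, which goes through the case of nowhere dense sets. Uncountable powers of $D$ were treated by Shchepin and Valov, first for negligible sets \cite{sv1} and then for much more general closed sets \cite{sv2}.

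In an uncountable power the interior is no longer the only invariant. Let $\lambda$ be an infinite cardinal. A $G_\lambda$-set is an intersection of at most $\lambda$ open sets. Following \cite{sv1,sv2}, the {\em $\lambda$-interior} $P^{(\lambda)}$ of a subset $P$ of a space $X$ is the union of all $G_\lambda$-subsets of $X$ contained in $P$. For finite $\lambda$ we put $P^{(\lambda)}=\operatorname{int}P$. We prove the following.

\begin{thm}\label{main}
Let $P$ and $K$ be proper closed subsets of $D^\tau$, and let $f:P\to K$ be a homeomorphism with $f(P^{(\lambda)})=K^{(\lambda)}$ for all cardinals $\lambda$. Then some autohomeomorphism of $D^\tau$ extends $f$.
\end{thm}

The condition on $f$ is clearly necessary. The main result of \cite{sv2} is Theorem \ref{main} with one more hypothesis: the limit cardinals $\lambda$ for which $\bigcup_{\mu<\lambda}P^{(\mu)}$ is not dense in $P^{(\lambda)}$ should form a discrete set. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{sv2} and answers \cite[Question 1.2]{sv2} affirmatively.\footnote{These two statements display the equality $f(P^{(\lambda)})=K^{(\lambda)}$ only for those $\lambda$ with $P^{(\lambda)}\neq\varnothing$. The proof in \cite{sv2} uses it for all $\lambda$, and it has to be read in this way. Otherwise a homeomorphism of a nowhere dense Cantor subset of $D^{\aleph_0}$ onto a proper clopen subset would be a counterexample.}

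From \cite{sv1,sv2} we keep the plan of building the extension by transfinite induction, countably many coordinates at a time, a method which goes back to Haydon \cite{h} and Shchepin \cite{s}. The distinction between full and nowhere dense fibers also comes from \cite[Lemma 4.1]{sv2}. The proof in \cite{sv2} factors $f$ through projections of $P$ and $K$ and extends the factors. This requires an analysis of projections of negligible sets, a parametric Knaster--Reichbach theorem based on Michael's selection theorem, and an extension theorem for maps into homeomorphism groups. None of these is used here. We work with fibers in the whole cube and match two-valued functions one at a time (Lemma \ref{one}), so that the new coordinates and the new homeomorphism are found together (Proposition \ref{step}). A suitable enumeration of the coordinates (Proposition \ref{enum}) makes a separate treatment of limit cardinals unnecessary.

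Apart from elementary facts about compact spaces, we use only Brouwer's theorem \cite{b}: every non-empty zero-dimensional compact metrizable space without isolated points is homeomorphic to $D^{\aleph_0}$.

\section{Some preliminary results}

Theorem \ref{main} is trivial for finite $\tau$. From now on $X=D^A$, where $A$ is a set of infinite cardinality $\tau$. All maps are continuous, and cardinals are identified with initial ordinals. For $B\subset C\subset A$, the projections $X\to D^B$ and $D^C\to D^B$ are denoted by $\pi_B$ and $\pi^C_B$, and $\pi_a:X\to D$ is the $a$-th coordinate function. Recall that every map $X\to D$ depends on finitely many coordinates, and that every map from a closed subset of $X$ to $D$ extends over $X$.

For $x\in X$ and $B\subset A$, we call $[x]_B=\pi_B^{-1}(\pi_B(x))$ a {\em face} with {\em support} $B$. Faces with finite support are called {\em cylinders}; they form a base of $X$. Hence, for infinite $\lambda$, the set $P^{(\lambda)}$ is the union of the faces contained in $P$ whose supports have cardinality at most $\lambda$.

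For a single cardinal $\lambda$, the next proposition is essentially Efimov's theorem on unions of $G_\lambda$-sets, see \cite{ef}. We run the usual closing-off argument for all $\lambda$ simultaneously.

\begin{pro}\label{enum}
Let $P$ and $K$ be closed subsets of $X$. There is an enumeration $A=\{a_\xi:\xi<\tau\}$, possibly with repetitions, such that for every infinite cardinal $\lambda\leq\tau$ the set $A(\lambda)=\{a_\xi:\xi<\lambda\}$ satisfies
\begin{equation}\label{face}
[x]_{A(\lambda)}\subset F\quad\text{whenever } F\in\{P,K\}\text{ and } x\in F^{(\lambda)}.
\end{equation}
\end{pro}

\begin{proof}
We may assume that $A=\tau$. For each $F\in\{P,K\}$ and each cylinder $U$ meeting $F$, choose a face $Q(F,U)\subset F\cap U$ whose support $E(F,U)$ has the least possible cardinality. Such a face exists because singletons are faces. Well-order $E(F,U)$ in the order type of its cardinality.

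For an infinite cardinal $\lambda\leq\tau$, let $A(\lambda)$ be the smallest set $S$ with $\lambda\subset S\subset A$ that is closed under the following rule:
\begin{itemize}
\item[$(*)$] if a cylinder $U$ meets $F\in\{P,K\}$ and has its support in $S$, then $S$ contains every element of $E(F,U)$ whose position in the chosen well-ordering is less than $\lambda$.
\end{itemize}
This set is reached from $\lambda$ in countably many stages, each adding at most $\lambda$ elements. So $|A(\lambda)|=\lambda$. The sets $A(\lambda)$ increase with $\lambda$, and $A(\tau)=A$. If $\lambda$ is an uncountable limit cardinal, then $A(\lambda)=\bigcup_{\aleph_0\leq\mu<\lambda}A(\mu)$. Indeed, this union contains $\lambda$, and it satisfies $(*)$ because each instance of $(*)$ involves only a finite support and one position below $\lambda$.

Now list $A(\aleph_0)$ as $\{a_\xi:\xi<\omega\}$ and, for each infinite cardinal $\mu<\tau$, list $A(\mu^+)$ as $\{a_\xi:\mu\leq\xi<\mu^+\}$. By induction on $\lambda$, we get $A(\lambda)=\{a_\xi:\xi<\lambda\}$ for all infinite cardinals $\lambda\leq\tau$.

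To prove \eqref{face}, let $x\in F^{(\lambda)}$. Since $F$ is closed, it is enough to show that every cylinder $W$ meeting $[x]_{A(\lambda)}$ meets $F$. Write $W=U\cap V$, where $U$ and $V$ are cylinders with supports in $A(\lambda)$ and $A\setminus A(\lambda)$, respectively. Then $x\in U$, so $F\cap U$ contains a face with support of cardinality at most $\lambda$. Hence $|E(F,U)|\leq\lambda$, and $(*)$ gives $E(F,U)\subset A(\lambda)$. The faces $Q(F,U)$ and $V$ therefore have disjoint supports, so they have a common point. This point lies in $F\cap W$.
\end{proof}

The following lemma will reduce Theorem \ref{main} to nowhere dense sets, as was done in \cite{kr} for the Cantor set.

\begin{lem}\label{red}
Let $P$ be a proper closed subset of $X$ and $X_P=X\setminus\operatorname{int}P$. Then $X_P$ is homeomorphic to $X$, and $P\cap X_P$ is nowhere dense in $X_P$. For every infinite $\lambda$, the $\lambda$-interior of $P\cap X_P$ in $X_P$ is $P^{(\lambda)}\setminus\operatorname{int}P$.
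\end{lem}

\begin{proof}
The non-empty open set $U=X\setminus P$ is dense in $X_P$, so $P\cap X_P$ is nowhere dense in $X_P$. Since $U\subset (X_P)^{(\aleph_0)}$, Proposition \ref{enum}, applied to the closed set $X_P$, gives a countably infinite set $B\subset A$ with $U\subset\pi_B(U)\times D^{A\setminus B}\subset X_P$. Taking closures, we obtain
$$X_P=\overline{\pi_B(U)}\times D^{A\setminus B}.$$
The first factor is the closure of a non-empty open subset of the Cantor set $D^B$, so it is homeomorphic to $D^B$ by Brouwer's theorem. Thus $X_P$ is homeomorphic to $X$. The same formula shows that $X_P$ is a $G_\delta$-set in $X$. Hence every $G_\lambda$-subset of $X_P$ is a $G_\lambda$-subset of $X$. Conversely, every $G_\lambda$-subset of $X$ meets $X_P$ in a $G_\lambda$-subset of $X_P$. This proves the last assertion.
\end{proof}

\section{Homeomorphisms on subproducts}

In this section $f:P\to K$ is a homeomorphism between closed subsets of $X$. Let $p,q:X\to Z$ be open maps onto a zero-dimensional compact Hausdorff space. We call the pair $(p,q)$ {\em balanced} if:
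\begin{itemize}
\item[(a)] $q\circ f=p|P$;
\item[(b)] the fibers of $p$ and $q$ have no isolated points;
\item[(c)] for each $z\in Z$, either $p^{-1}(z)\subset P$ and $q^{-1}(z)\subset K$, or the sets $P\cap p^{-1}(z)$ and $K\cap q^{-1}(z)$ are nowhere dense in $p^{-1}(z)$ and $q^{-1}(z)$, respectively.
\end{itemize}
By (a), $f$ maps $P\cap p^{-1}(z)$ onto $K\cap q^{-1}(z)$. The definition is symmetric: we may interchange $p,P,f$ with $q,K,f^{-1}$.

The next lemma is the main step. In Boolean terms, it extends a partial isomorphism from a relatively complete subalgebra to one more element. This is a familiar device in the theory of projective Boolean algebras, see \cite{ko}; here it is made compatible with $f$. We write $p\vartriangle u$ for the map $x\mapsto(p(x),u(x))$.

\begin{lem}\label{one}
Let $p,q:X\to Z$ form a balanced pair. For every map $u:X\to D$ there is a map $v:X\to D$ such that $p\vartriangle u$ and $q\vartriangle v$ have the same image in $Z\times D$ and, as maps onto this image, form a balanced pair.
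\end{lem}

\begin{proof}
Let $\mathcal V$ be the non-empty set of all maps $v:X\to D$ extending $u\circ f^{-1}:K\to D$. It suffices to find $v\in\mathcal V$ such that
\begin{equation}\label{eq}
v(q^{-1}(z))=u(p^{-1}(z))
\end{equation}
for all $z\in Z$. Indeed, $p\vartriangle u$ and $q\vartriangle v$ then have the same image and satisfy (a). They are open because $p,q$ are open and $u,v$ are locally constant. Their fibers over a point $(z,i)$ are clopen subsets of $p^{-1}(z)$ and $q^{-1}(z)$, so (b) and (c) are inherited.

We first find $v\in\mathcal V$ satisfying \eqref{eq} at one given point $z$.
\begin{itemize}
\item If $p^{-1}(z)\subset P$ and $q^{-1}(z)\subset K$, then $f$ maps the first fiber onto the second, and any $v\in\mathcal V$ will do.
\item If $u$ has a constant value $i$ on $p^{-1}(z)$, then $u\circ f^{-1}$ equals $i$ on $K\cap q^{-1}(z)$. Extend $u\circ f^{-1}$ by the value $i$ to the closed set $K\cup q^{-1}(z)$, and then extend it over $X$.
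\item In the remaining case $u(p^{-1}(z))=D$, and $q^{-1}(z)\setminus K$ contains two distinct points $y_0,y_1$ by (b) and (c). Extend $u\circ f^{-1}$ to $K\cup\{y_0,y_1\}$ by sending $y_i$ to $i$, and then extend it over $X$.
\end{itemize}

For a fixed $v\in\mathcal V$, equality \eqref{eq} says that, for $i=0,1$, the point $z$ lies in both or in neither of the sets $p(u^{-1}(i))$ and $q(v^{-1}(i))$. These sets are open and compact. So the points $z$ at which $v$ satisfies \eqref{eq} form a clopen set. By compactness, there are a partition of $Z$ into clopen sets $Z_1,\dots,Z_k$ and maps $v_1,\dots,v_k\in\mathcal V$ such that $v_j$ satisfies \eqref{eq} on $Z_j$. The map $v$ that equals $v_j$ on $q^{-1}(Z_j)$ for each $j$ belongs to $\mathcal V$ and satisfies \eqref{eq} everywhere.
\end{proof}

We say that an autohomeomorphism $h$ of $D^B$, where $B\subset A$, {\em agrees with $f$} if $h\circ\pi_B=\pi_B\circ f$ on $P$.

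\begin{pro}\label{step}
Let $B\subset A$, and let $h$ be an autohomeomorphism of $D^B$ such that the pair $(h\circ\pi_B,\pi_B)$ is balanced. Let $c_1,c_2,\ldots$ be elements of $A$, not necessarily distinct. Then there are a set $C\subset A$ containing $B$ and all $c_n$, with $C\setminus B$ countable, and an autohomeomorphism $g$ of $D^C$ that agrees with $f$ and satisfies $\pi^C_B\circ g=h\circ\pi^C_B$.
\end{pro}

\begin{proof}
Put $p=h\circ\pi_B$ and $q=\pi_B$. We choose maps $u_m,v_m:X\to D$, $m\geq1$, so that for every $m$ the maps
$$p\vartriangle u_1\vartriangle\dots\vartriangle u_m\quad\text{and}\quad q\vartriangle v_1\vartriangle\dots\vartriangle v_m$$
form a balanced pair onto a common image. This is done in rounds, each of finite length. At the start of round $n$, let $C_n$ be the finite set consisting of $c_n$ and all coordinates on which the maps $u_m,v_m$ chosen so far depend. For each $a\in C_n$ we apply Lemma \ref{one} twice: first to append a pair $(u,v)$ with $u=\pi_a$, and then, by symmetry, to append a pair $(u,v)$ with $v=\pi_a$.

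Let $C=B\cup\bigcup_nC_n$, and define $p_\infty,q_\infty:X\to D^B\times D^{\mathbb N}$ by
$$p_\infty=p\vartriangle u_1\vartriangle u_2\vartriangle\cdots,\qquad q_\infty=q\vartriangle v_1\vartriangle v_2\vartriangle\cdots.$$
Then $q_\infty\circ f=p_\infty|P$. The compact sets $p_\infty(X)$ and $q_\infty(X)$ have the same projection to every $D^B\times D^m$, so they are equal. Denote this set by $Y$.

All $u_m$ depend only on coordinates in $C$, and every $\pi_a$ with $a\in C\setminus B$ occurs among them. Hence $p_\infty(x)=p_\infty(y)$ if and only if $\pi_C(x)=\pi_C(y)$. The same is true of $q_\infty$. By compactness, there are homeomorphisms $\bar p,\bar q:D^C\to Y$ with $p_\infty=\bar p\circ\pi_C$ and $q_\infty=\bar q\circ\pi_C$. Put $g=\bar q^{\,-1}\circ\bar p$. The equality $q_\infty\circ f=p_\infty|P$ means that $g$ agrees with $f$. Comparing the $D^B$-components of $\bar q\circ g=\bar p$ gives $\pi^C_B\circ g=h\circ\pi^C_B$.
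\end{proof}

\section{Proof of Theorem 1.1}

Assume first that $P$ and $K$ are nowhere dense in $X$. Enumerate $A$ as in Proposition \ref{enum}. For all ordinals $\xi$ with $\omega\leq\xi\leq\tau$, we construct sets $B_\xi\subset A$ and autohomeomorphisms $h_\xi$ of $D^{B_\xi}$ such that:
\begin{itemize}
\item[(1)] $\{a_\eta:\eta<\xi\}\subset B_\xi$ and $|B_\xi|\leq|\xi|$;
\item[(2)] $h_\xi$ agrees with $f$;
\item[(3)] $B_\eta\subset B_\xi$ and $\pi^{B_\xi}_{B_\eta}\circ h_\xi=h_\eta\circ\pi^{B_\xi}_{B_\eta}$ whenever $\omega\leq\eta<\xi$.
\end{itemize}
Then $B_\tau=A$, and $h_\tau$ is the required extension.

Since $P$ and $K$ are nowhere dense and $X$ has no isolated points, the pair $(\pi_\varnothing,\pi_\varnothing)$ of maps onto a point is balanced. Proposition \ref{step}, applied to $B=\varnothing$ and the sequence $a_0,a_1,\ldots$, gives $B_\omega$ and $h_\omega$.

If $\xi>\omega$ is a limit ordinal, let $B_\xi=\bigcup_{\omega\leq\eta<\xi}B_\eta$. Then $D^{B_\xi}$ is the inverse limit of the spaces $D^{B_\eta}$. By (3), the homeomorphisms $h_\eta$ induce an autohomeomorphism $h_\xi$ of this limit, and conditions (1)--(3) are preserved.

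Suppose now that $\omega\leq\xi<\tau$ and that $B_\xi$ and $h_\xi$ are given. Let $\lambda=|\xi|$. By (1), we have $A(\lambda)\subset B_\xi$ and $|B_\xi|\leq\lambda<\tau$. We claim that the open surjections $p=h_\xi\circ\pi_{B_\xi}$ and $q=\pi_{B_\xi}$ form a balanced pair. Condition (a) is (2). The fibers of $p$ and $q$ are faces with support $B_\xi$, and $A\setminus B_\xi$ is infinite, so (b) holds.

To check (c), consider a face $Q$ with support $B_\xi$. If $Q$ contains a point $x\in P^{(\lambda)}$, then $Q\subset[x]_{A(\lambda)}\subset P$ by \eqref{face}. If $Q$ misses $P^{(\lambda)}$, then $P\cap Q$ is nowhere dense in $Q$, because every relatively open subset of $Q$ is a $G_\lambda$-set in $X$. The same alternative holds for $K$. By (a) and the equality $f(P^{(\lambda)})=K^{(\lambda)}$, the face $p^{-1}(z)$ meets $P^{(\lambda)}$ if and only if $q^{-1}(z)$ meets $K^{(\lambda)}$. This proves (c). Proposition \ref{step}, with all $c_n$ equal to $a_\xi$, now gives $B_{\xi+1}$ and $h_{\xi+1}$ satisfying (1)--(3). The nowhere dense case is proved.

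In the general case, take the spaces $X_P$ and $X_K$ from Lemma \ref{red}; both are homeomorphic to $X$. Since $f(\operatorname{int}P)=\operatorname{int}K$, the map $f$ restricts to a homeomorphism of $P\cap X_P$ onto $K\cap X_K$. By Lemma \ref{red}, these sets are nowhere dense in $X_P$ and $X_K$, and the restriction preserves their $\lambda$-interiors in these spaces. By the case already proved, it extends to a homeomorphism $g:X_P\to X_K$. The maps $f$ and $g$ have closed domains which cover $X$, and they coincide where both are defined. Moreover, $g$ maps $X\setminus P$ onto $X\setminus K$. Hence $f\cup g$ is a continuous bijection of $X$ onto itself, and so it is an autohomeomorphism extending $f$. \qed

\end{document}
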